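# Arrovian aggregation of convex preferences without the symmetry axiom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandl and Brandt characterized the social welfare functions on lotteries that satisfy Arrow's axioms, and the domains that admit anonymous ones. They assumed that all preferences are continuous, convex and *symmetric*, which amounts to assuming a skew-symmetric bilinear utility representation. They left open whether symmetry is needed. We show that it can be dropped from both theorems, for individuals and for society, so that bilinearity becomes a conclusion. We also prove their main theorem under the weak Pareto principle, under independence for at most four alternatives, and on more domains.

## 1. Setting and results

### 1.1 Definitions

Let $A$ be a finite set of alternatives and $N=\{1,\dots,n\}$, $n\ge2$, a set of agents. For $X\subseteq A$, let $\Delta_X$ be the set of lotteries supported in $X$, and put $\Delta=\Delta_A$.

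A *preference relation* is an asymmetric relation $\succ$ on $\Delta$. We write $p\sim q$ if neither $p\succ q$ nor $q\succ p$, and $p\succsim q$ if not $q\succ p$. Put
$$U(q)=\{p:p\succ q\},\qquad L(q)=\{p:q\succ p\},\qquad I(q)=\{p:p\sim q\}.$$
Let $\mathcal C$ be the set of preference relations satisfying, for every $q$, the following two conditions from [1].

- *Continuity:* $U(q)$ and $L(q)$ are open in $\Delta$.
- *Convexity:* $U(q)$, $L(q)$, $U(q)\cup I(q)$ and $L(q)\cup I(q)$ are convex.

Transitivity is not assumed. A skew-symmetric bilinear (SSB) form $\phi$ *represents* $\succ$ if $p\succ q\iff\phi(p,q)>0$.

For any $\succ$, let $\phi_\succ$ be the SSB form whose value on $x,y\in A$ is $1$, $0$ or $-1$ according as $x\succ y$, $x\sim y$ or $y\succ x$. The relations $\succ$ that are represented by $\phi_\succ$ form the *pairwise comparison* domain $\mathcal P\subseteq\mathcal C$.

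A *social welfare function* (SWF) is a map $f:\mathcal D_1\times\dots\times\mathcal D_n\to\mathcal C$, where $\mathcal D_i\subseteq\mathcal C$. For a profile $R=(\succ_1,\dots,\succ_n)$ we write $\succ$ for $f(R)$ and $\phi_i$ for $\phi_{\succ_i}$. We use the following axioms.

- *Weak Pareto:* if $p\succ_i q$ for all $i$, then $p\succ q$.
- *Strong Pareto* ("Pareto optimality" in [1]): if $p\succsim_i q$ for all $i$, then $p\succsim q$; if also $p\succ_i q$ for some $i$, then $p\succ q$.
- *IIA$_k$:* if $|X|\le k$ and two profiles agree on $\Delta_X$, then their social relations agree on $\Delta_X$. *IIA* is this condition for all $X$.
- *Anonymity* (for a common domain): permuting the agents does not change $f(R)$.

As in [1], a domain $\mathcal D$ is *rich* if:

- **(R1)** it is closed under relabelings ${\succ}\mapsto{\succ^\pi}$ by permutations $\pi$ of $A$;
- **(R2)** it contains complete indifference;
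- **(R3)** it is closed under inversion ${\succ}\mapsto{\succ^{-1}}$;
- **(R4)** for each ${\succ}\in\mathcal D$ and $|X|\le4$, some relation in $\mathcal D$ agrees with $\succ$ on the alternatives in $X$ and puts some alternative strictly below all of them.

We call a nonempty domain $\mathcal D$ *extendable* if:

- **(E)** for each ${\succ}\in\mathcal D$, $|X|\le4$ and $t\notin X$, two relations in $\mathcal D$ agree with $\succ$ on the alternatives in $X$, one putting $t$ strictly above all of them and one putting $t$ strictly below all of them.

Conditions (R4) and (E) concern pure alternatives only. Rich domains are extendable, by (R1), (R3) and (R4). The converse fails. For example, the relations in $\mathcal P$ that order $A$ strictly and linearly form an extendable domain that is not rich.

### 1.2 Previous results

Fishburn [2] axiomatized SSB utility using a *symmetry* axiom. Brandl and Brandt showed that a relation in $\mathcal C$ satisfies their version of this axiom if and only if it has an SSB representation [1, Proposition 3]. Write $\mathcal R$ for the set of such relations. They proved the following.

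- **[1, Theorem 1].** If $\mathcal D\subseteq\mathcal R$ is rich and some anonymous $f:\mathcal D^N\to\mathcal R$ satisfies strong Pareto and IIA, then $\mathcal D\subseteq\mathcal P$.
- **[1, Theorem 2], their main theorem.** If $|A|\ge5$, $\mathcal D\subseteq\mathcal P$ is rich, and $f:\mathcal D^N\to\mathcal R$ satisfies strong Pareto and IIA, then $f(R)$ is represented by $\sum_iw_i\phi_i$ for fixed positive weights $w_i$.

Remark 5 of [1] leaves open whether symmetry is required for these theorems. Brandl [3, Lemma 8.8] removed it from one ingredient of their proofs, assuming Fishburn's dominance axiom, which is stronger than convexity. The characterizations of the associated voting rule in [4, 5] use different axioms, about variable electorates and clones. To my knowledge, the two theorems above are the best known in the Arrovian setting, and the question has remained open.

The class $\mathcal C$ is much larger than the finite-dimensional family $\mathcal R$. It contains Dekel's betweenness preferences [6]. It also contains relations with thick indifference sets, such as $p\succ q\iff\phi(p,q)>\varepsilon$.

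### 1.3 New results

**Theorem A.** *Let $|A|\ge5$ and let $\mathcal D_1,\dots,\mathcal D_n\subseteq\mathcal P$ be extendable. An SWF $f:\prod_i\mathcal D_i\to\mathcal C$ satisfies weak Pareto and IIA$_4$ if and only if there are weights $w_i\ge0$ with $\sum_iw_i=1$ such that, in every profile,*
$$p\succ q\iff\sum_{i\in N}w_i\phi_i(p,q)>0 .$$
*The weights are unique. Such an $f$ satisfies IIA, and it satisfies strong Pareto if and only if all weights are positive.*

**Theorem B.** *Let $\mathcal D\subseteq\mathcal C$ be rich and let $f:\mathcal D^N\to\mathcal C$ satisfy strong Pareto and IIA$_2$. Suppose that $f$ is anonymous, or that in some profile society is indifferent between two alternatives although some agent is not. Then $\mathcal D\subseteq\mathcal P$.*

The second hypothesis in Theorem B is the weakening of anonymity noted in [1] for the SSB case. Since the weights in Theorem A are unique, anonymity makes them equal. This gives:

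**Corollary C.** *Let $\mathcal D\subseteq\mathcal C$ be rich. An SWF $f:\mathcal D^N\to\mathcal C$ satisfies anonymity, strong Pareto and IIA if and only if $\mathcal D\subseteq\mathcal P$ and $f(R)$ is always represented by $\sum_i\phi_i$.*

Continuity and convexity are the properties that [1, Proposition 2] derives from consistency of choice. Corollary C needs no further assumption on the form of preferences.

Condition (R4) forces $|A|\ge5$, since otherwise we could take $X=A$. Theorem 1 of [1] is phrased for $|A|\ge4$, and Theorem B covers every domain that is rich as defined there. We do not treat a four-alternative variant with a modified (R4). **From now on, $|A|\ge5$.**

The proofs use no result of [1], but they borrow two of its ideas. One is to calibrate comparisons with an alternative that everyone ranks at an extreme. The other is to confront a preference with the inverse of another (Lemma 9).

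## 2. Three lemmas

We identify an alternative with its unit vector, and a nonzero vector in $\mathbb R^A_{\ge0}$ with the lottery obtained by normalizing it. Thus $z+\lambda t$, for $\lambda>0$, runs through the open edge $(z,t)$. Normalizing does not affect the signs of linear or bilinear forms. "Interior" always means relative interior.

By convexity, if each of several lotteries is preferred to each of several others, the same holds for their mixtures. The same is true of indifference. In particular, pairwise indifferent lotteries span a set of complete indifference.

A linear form $\ell$ *represents the point $q$ on* $S\subseteq\Delta$ if, for all $p\in S$,
$$p\succ q\iff\ell(p)>0,\qquad q\succ p\iff\ell(p)<0 .$$
For $X\subseteq A$, "on $X$" means on $\Delta_X$. A linear form is *two-signed* on $X$ if it takes both a positive and a negative value there. Such a form has a zero in the interior of $\Delta_X$. Comparing half-spaces near that zero gives:

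**(P)** If $\ell$ is two-signed on $X$, and a linear form $h$ is positive at exactly the same interior points of $\Delta_X$ as $\ell$, then $h$ is a positive multiple of $\ell$ on $X$. The same conclusion holds if they are negative at the same interior points.

**Lemma 1.** *Let ${\succ}\in\mathcal C$, $q\in\Delta$ and $X\subseteq A$.*

*(a) Suppose $U(q)$ meets $\Delta_X$ and omits an interior point of $\Delta_X$. Then there is a two-signed form $h$ such that, within $\Delta_X$, we have $U(q)=\{h>0\}$ and $\{h=0\}\subseteq I(q)$.*

*We call $h$ the upper form of $q$. Symmetrically, the lower form $k$ satisfies $L(q)=\{k<0\}$ and $\{k=0\}\subseteq I(q)$. If $U(q)$ and $L(q)$ both meet $\Delta_X$, then both forms exist, and within $\Delta_X$ both are positive on $U(q)$ and negative on $L(q)$.*

*(b) If an interior point $r$ of $\Delta_X$ lies in the closures of both $U(q)\cap\Delta_X$ and $L(q)\cap\Delta_X$, then $h$ represents $q$ on $X$ and $h(r)=0$.*

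*Proof.* (a) Work within $\Delta_X$. The set $U(q)$ and its complement are nonempty and convex. So some nonzero linear form $h$ is nonnegative on $U(q)$ and nonpositive on the complement. It takes a positive value because $U(q)$ is open. It then takes a negative value because it is nonpositive at an interior point.

Every zero of $h$ is therefore a limit of points in $U(q)$ and also of points outside $U(q)$. Since $U(q)$ and $L(q)$ are open and disjoint, the zero lies in $I(q)$. The last assertion follows because nonempty open subsets of $\Delta_X$ contain interior points.

(b) We have $h(r)=k(r)=0$. The half-spaces $\{h>0\}$ and $\{k<0\}$ are disjoint near the interior point $r$. Hence $k$ is a positive multiple of $h$. ∎

**Lemma 2.** *Let ${\succ}\in\mathcal C$, $q\in\Delta$ and $|X|\ge2$.*

*(a) Let $\ell$ be two-signed on $Y\subseteq X$. If $\ell$ represents $q$ on $Y\cup\{x\}$ for every $x\in X$, then it represents $q$ on $X$.*

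*(b) If $\ell$ represents $q$ on every edge of $\Delta_X$, then it represents $q$ on $X$.*

*(c) If an SSB form $\phi$ gives the right comparison between any two points lying on edges of $\Delta_X$, then it represents $\succ$ on $\Delta_X$.*

*Proof.* (a) The upper and lower forms of $q$ on $X$ exist. By (P), each is a positive multiple of $\ell$ on every $Y\cup\{x\}$. The multiple is determined on $Y$, so it does not depend on $x$.

(b) The vertices of the polytope $\{p'\in\Delta_X:\ell(p')=\ell(p)\}$ lie on edges of $\Delta_X$. So $p$ is a mixture of edge points with the same value of $\ell$. Now use convexity of $U(q)$, $L(q)$ and $I(q)$.

(c) By (b), $\phi(\cdot,q)$ represents every edge point $q$ on $X$. By skew-symmetry, $\phi(\cdot,p)$ represents every $p\in\Delta_X$ on all edges. Apply (b) again. ∎

The next lemma replaces the symmetry axiom. Its hypothesis will come from evaluating a single comparison from the viewpoint of each of the two lotteries.

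**Lemma 3.** *(a) Suppose $G:(0,\infty)\to\mathbb R$ satisfies*
$$\operatorname{sgn}\bigl(\lambda-\mu-G(\lambda)\bigr)=\operatorname{sgn}\bigl(\lambda-\mu-G(\mu)\bigr)\qquad(\lambda,\mu>0).$$
*Then $G$ is constant.*

*(b) Suppose a family of functions $G_z$ with at least three indices satisfies*
$$\operatorname{sgn}\bigl(\lambda-\mu-G_z(\lambda)\bigr)=\operatorname{sgn}\bigl(\lambda-\mu-G_x(\mu)\bigr)\qquad(\lambda,\mu>0,\ x\ne z).$$
*Then all $G_z$ equal the same constant.*

*Proof.* (a) Setting either side equal to zero shows that $G(\lambda)=c$ implies $G(\lambda\pm c)=c$ whenever $\lambda\pm c>0$. So an argument can be shifted by its value without changing that value.

Suppose $G(\lambda)=c>c'=G(\mu)$. The hypothesis forbids $\lambda-\mu\in[c',c]$. We reach this interval by shifts.

- If $c'\le0<c$, shift $\lambda$ into $[\mu,\mu+c]$.
- If $c'<0=c$, shift $\mu$ into $[\lambda,\lambda-c']$.
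- If $cc'>0$, shifting only $\lambda$ or only $\mu$ upwards puts $\lambda-\mu$ on whichever side of $[c',c]$ we choose. Shifting both upwards changes $\lambda-\mu$ by $|c|-|c'|=\pm(c-c')$. Starting on the appropriate side, repeated steps of this size must hit $[c',c]$.

Each case gives a contradiction.

(b) Given $z,z'$ and $\lambda$, choose $x\notin\{z,z'\}$ and put $c=G_z(\lambda)$. The shifting argument gives $G_x(\lambda+|c|)=c$, and then $G_{z'}(\lambda)=c$. So the functions coincide, and (a) applies. ∎

## 3. A reconstruction principle

Both theorems reduce to the following proposition. For an SSB form $\phi$, call $t\notin X$ a *pole of $X$ with sign* $\sigma\in\{1,-1\}$ if $\phi(t,x)=\sigma$ for all $x\in X$.

**Proposition 4.** *Let $\mathcal F$ be a set of pairs $(\succ,\phi)$, with ${\succ}\in\mathcal C$ and $\phi$ an SSB form. Suppose every pair in $\mathcal F$ satisfies:*

- ***(H1)** For $|X|\le4$, $t\notin X$ and $\sigma=\pm1$, some pair in $\mathcal F$ has the same relation and form on $\Delta_X$, and has $t$ as a pole of $X$ with sign $\sigma$.*
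- ***(H2)** If $t$ is a pole of $\{x,z\}$, $x\ne z$, and $q\in(z,t)$, then $\phi(\cdot,q)$ represents $q$ on $\{x,z,t\}$.*

*Then $\phi$ represents $\succ$ for every pair in $\mathcal F$.*

*Proof.* Say that $q$ is *correct on $X$* if $\phi(\cdot,q)$ represents $q$ on $X$. By (H2) and Lemma 2(a):

**(∗)** If $t$ is a pole of $X$, $|X|\ge2$ and $z\in X$, then every $q\in(z,t)$ is correct on $X\cup\{t\}$.

*Step 1: $\phi$ represents $\succ$ on every triangle.* Let $|X|=3$. Using (H1) twice, we may assume that $t$ is a positive pole of $X$ and $s$ is a negative pole of $X\cup\{t\}$. Then $t$ is also a pole of $X\cup\{s\}$.

Let $p\in\Delta_X$ and $\ell=\phi(\cdot,p)$, so that $\ell(t)=1$ and $\ell(s)=-1$. By (∗) and skew-symmetry, $\ell$ represents $p$ on the open edges $(s,t)$, $(x,s)$ and $(x,t)$, for all $x\in X$.

In particular, the upper and lower forms of $p$ on $X\cup\{s,t\}$ exist. Let $h$ be either one. By (P), we can scale it so that $h=\ell$ on $\{s,t\}$. Let $x\in X$.

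- If $\ell(x)\ne0$, then $\ell$ is two-signed on $\{x,s\}$ or on $\{x,t\}$, and (P) gives $h(x)=\ell(x)$.
- If $\ell(x)=0$, then $h>0$ on $(x,t)$ and $h<0$ on $(x,s)$, so $h(x)=0$.

Both forms thus equal $\ell$, and $p$ is correct on $X$.

*Step 2: consequences of Step 1.* By Lemma 2(b), every vertex is correct on $A$. By Lemma 2(a), so is every point of an edge $(a,b)$ with $\phi(a,b)\ne0$. This holds for all pairs in $\mathcal F$.

*Step 3: disjoint edges.* By Lemma 2(c), it remains to compare $p\in(a,b)$ with $q\in(c,d)$, for distinct $a,b,c,d$. Exchanging $p$ and $q$ if necessary, assume $\phi(p,q)\le0$.

If $\phi(a,q)=\phi(b,q)=0$, then $a\sim q$ and $b\sim q$, so $p\sim q$ as required. Otherwise one of $\phi(a,q)$ and $\phi(b,q)$ is negative. By (H1), we may assume that $t$ is a positive pole of $\{a,b,c,d\}$. Put $Y=\{a,b,t\}$.

Of any two disjoint edges in $Y\cup\{c\}$, one contains $t$. So Steps 1 and 2 and Lemma 2(c) show that $\phi$ represents $\succ$ on $Y\cup\{c\}$. The same holds on $Y\cup\{d\}$.

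Let $p'$ be an interior point of $\Delta_Y$. The form $\phi(\cdot,p')$ is positive at $t$ and zero at $p'$, hence two-signed on $Y$. By Lemma 2(a), $p'$ is correct on $Y\cup\{c,d\}$.

It follows that $\phi(\cdot,q)$ represents $q$ on the interior of $\Delta_Y$. This form is two-signed on $Y$. By Lemma 1(a) and (P), it represents $q$ on all of $\Delta_Y$, and in particular at $p$. ∎

## 4. Proof of Theorem A

A rule of the stated form takes values in $\mathcal C$ and satisfies weak Pareto. It satisfies IIA because $\succ_i$ on $\Delta_X$ determines $\phi_i$ there. With positive weights it satisfies strong Pareto.

Conversely, let $f$ satisfy weak Pareto and IIA$_4$. Write $\Phi(p,q)=(\phi_i(p,q))_{i\in N}$, and let $\mathbf 1$ be the all-ones vector. Call $t$ a *top* of $X$ if $\Phi(t,x)=\mathbf 1$ for all $x\in X$, and a *bottom* if $\Phi(t,x)=-\mathbf 1$ for all $x\in X$. A *sign vector* is an element of $\{1,-1\}^N$.

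By (E), we can keep a profile fixed on a set $X$ of at most four alternatives while making $\Phi(y,x)$, for a given $y\notin X$ and all $x\in X$, equal to any chosen sign vector.

### Step 1: weights at one lottery

Fix $z\ne t$ and $\lambda>0$, and let $q=z+\lambda t$. If $t$ is a top of a set $X\ni z$, then
$$\Phi(t,q)=\mathbf 1,\qquad\Phi(x,q)=\Phi(x,z)-\lambda\mathbf 1\quad(x\in X).$$

**Claim.** *Let $t$ be a top of $X=\{z,x_1,\dots,x_j\}$, and suppose $\sum_l\alpha_l\Phi(x_l,z)=\gamma\mathbf 1$ with all $\alpha_l>0$. Then $q$ is represented on $X\cup\{t\}$ by a form $h$ with*
$$h(t)=1,\qquad h(z)=-\lambda,\qquad\sum_l\alpha_l\bigl(h(x_l)+\lambda\bigr)=\gamma .$$

To prove this, put
$$r=\sum_l\alpha_lx_l+\Bigl(\lambda\sum_l\alpha_l-\gamma\Bigr)t+Mq,$$
with $M$ so large that $r$ is interior to $\Delta_{X\cup\{t\}}$. Then $\Phi(r,q)=0$. Weak Pareto gives $r+\varepsilon t\succ q\succ r+\varepsilon z$ for all $\varepsilon>0$. By Lemma 1(b), some form $h$ with $h(r)=0$ represents $q$. Since $t\succ q$, we may scale it so that $h(t)=1$. The other two equations are $h(q)=0$ and $h(r)=0$. This proves the claim.

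For $x\notin\{z,t\}$, let $V_x$ be the set of values of $\Phi(x,z)$ over all profiles. It contains all sign vectors.

Write any $v\in V_x$ as $(u+u')/2$ with sign vectors $u,u'$. Take two further alternatives $y,y'$. By (E), there is a profile with
$$\Phi(x,z)=v,\qquad\Phi(y,z)=-u,\qquad\Phi(y',z)=-u',$$
in which $t$ is a top of $\{x,y,y',z\}$. The claim applies to this profile.

By IIA$_4$, there is therefore a number $g_x(v)$ with the following property. In *every* profile in which $t$ is a top of $\{x,z\}$ and $\Phi(x,z)=v$, the point $q$ is represented on $\{x,z,t\}$ by
$$h(t)=1,\qquad h(z)=-\lambda,\qquad h(x)=g_x(v)-\lambda. \tag{1}$$
This number is unique by (P).

Let $x_1,\dots,x_j\notin\{z,t\}$ be distinct, with $j\le3$. Let $v_1\in V_{x_1}$, and let the other $v_l$ be sign vectors. By (E) and the claim, for positive $\alpha_l$,
$$\sum_l\alpha_lv_l=\gamma\mathbf 1\quad\Longrightarrow\quad\sum_l\alpha_lg_{x_l}(v_l)=\gamma. \tag{2}$$

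For a sign vector $u$ and $x\ne y$, (2) gives $g_x(u)=-g_y(-u)$. There are at least three alternatives outside $\{z,t\}$. Hence $g(u):=g_x(u)$ does not depend on $x$, and $g(-u)=-g(u)$. Also $g(\mathbf 1)=1$ by (2).

For $S\subseteq N$, let $u_S$ be the sign vector that equals $1$ exactly on $S$, and put $W(S)=(1+g(u_S))/2$. Then $W(N)=1$ and $W(S)+W(N\setminus S)=1$.

If $S_1,S_2,S_3$ partition $N$, with empty parts allowed, then $u_{S_1}+u_{S_2}+u_{S_3}=-\mathbf 1$. So (2) gives $W(S_1)+W(S_2)+W(S_3)=1$. Thus $W$ is additive. With $w_i=W(\{i\})$, we obtain $\sum_iw_i=1$ and $g(u)=w\cdot u$.

Finally, applying (2) to $2v+(-u)+(-u')=0$ gives
$$g_x(v)=w\cdot v\qquad\text{for all }v\in V_x .$$
So the form in (1) is $w\cdot\Phi(\cdot,q)$. So far $w=w(z,t,\lambda)$ may depend on $q$.

### Step 2: the weights depend only on $t$

Fix $t$ and a sign vector $u$. For $z\ne t$, put $G_z(\lambda)=w(z,t,\lambda)\cdot u$.

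For distinct $x,z\ne t$, take a profile in which $\Phi(x,z)=u$ and $t$ is a top of $\{x,z\}$. Compare $p=x+\mu t$ with $q=z+\lambda t$. By (1):

- the form representing $q$ takes the value $\mu-\lambda+G_z(\lambda)$ at $p$;
- the form representing $p$ takes the value $\lambda-\mu-G_x(\mu)$ at $q$.

These values have opposite signs or are both zero. By Lemma 3(b), $G_z(\lambda)$ depends on neither $z$ nor $\lambda$. Since sign vectors span $\mathbb R^N$, we can write $w(z,t,\lambda)=w(t)$.

### Step 3: the same weights work for all tops and bottoms

The SWF $R\mapsto f(R^{-1})^{-1}$, on the inverted domains, also satisfies our hypotheses. So for each $s$ there is a vector $w'(s)$ with sum $1$ such that $w'(s)\cdot\Phi(\cdot,q)$ represents each $q\in(z,s)$ on $\{x,z,s\}$ whenever $s$ is a bottom of $\{x,z\}$.

Let $x,z,s,t$ be distinct and let $u$ be a sign vector. Take a profile in which $\Phi(x,z)=u$, $t$ is a top of $\{x,z\}$, and $s$ is a bottom of $\{x,z,t\}$. Let $p=x+\lambda t$ and $q=z+\mu s$. Then
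$$\Phi(p,q)=u+\theta\mathbf 1,\qquad\theta=\lambda+\mu+\lambda\mu .$$

By Lemma 2(a), on these four alternatives $p$ is represented by $w(t)\cdot\Phi(\cdot,p)$ and $q$ by $w'(s)\cdot\Phi(\cdot,q)$. Hence $w(t)\cdot u+\theta$ and $w'(s)\cdot u+\theta$ have the same sign for every $\theta>0$.

So $w(t)\cdot u=w'(s)\cdot u$ if either number is negative. Replacing $u$ by $-u$ gives the same equality if either is positive. Thus $w(t)=w'(s)$ whenever $s\ne t$, and all these vectors equal a single vector $w$.

### Step 4: conclusion

Apply Proposition 4 to the pairs $(f(R),\,w\cdot\Phi)$, as $R$ ranges over all profiles. In that proposition, poles enter only through (H1) and (H2). Here a pole of $w\cdot\Phi$ need not be a top or bottom, so we use the proposition in the following form.

> Proposition 4 remains true, with the same proof, if the pairs are indexed by profiles and "positive pole" and "negative pole" are read throughout as "top" and "bottom".

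Indeed, the proof uses only these properties of poles:

- a pole of sign $\sigma$ satisfies $\phi(t,x)=\sigma$;
- being a pole of $X$ with a given sign is a condition on each $x\in X$ separately;
- $t$ is a positive pole of $\{s\}$ if and only if $s$ is a negative pole of $\{t\}$.

Tops and bottoms have all three properties, the first because $\sum_iw_i=1$. With this reading, (H1) follows from (E) and IIA$_4$, and (H2) was proved in Steps 1–3. Hence $w\cdot\Phi$ represents $f(R)$ in every profile.

For the signs of the weights, take a profile in which $\Phi(x,z)=u_{\{i\}}$ and $t$ is a top of $\{x,z\}$. Then
$$\Phi\bigl(x+(1+\varepsilon)t,\,z\bigr)=2e_i+\varepsilon\mathbf 1,$$
where $e_i$ is the $i$th unit vector. Weak Pareto gives $2w_i+\varepsilon>0$ for every $\varepsilon>0$, so $w_i\ge0$. Under strong Pareto, taking $\varepsilon=0$ gives $w_i>0$.

Finally, any representing weight vector with sum $1$ must satisfy $w\cdot u=g(u)$ for all sign vectors $u$, by the uniqueness in (1). So $w$ is unique. ∎

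## 5. Proof of Theorem B

Fix disjoint nonempty sets $N_1,N_2\subseteq N$, called *parties*.

- If $f$ is anonymous, take $N_1=\{1\}$ and $N_2=\{2\}$.
- Otherwise, take a profile with a social tie $x\sim y$ that is not unanimous. Let $N_1$ consist of the agents preferring $x$ and $N_2$ of those preferring $y$. Both sets are nonempty by strong Pareto.

We consider profiles in which all members of $N_i$ have the same relation, now written $\succ_i$, and everyone else is completely indifferent. Symbols without a subscript refer to society.

We write rankings from best to worst, so $\langle d,c,\{a,b\},e\rangle$ ties $a$ with $b$. Every ranking used below occurs in $\mathcal D$, by (R2) and (E). Initially we know only that its extension to lotteries lies in $\mathcal C$. The main task is to rule out thick indifference.

**Lemma 5.** *Let ${\succ_1},{\succ_2}\in\mathcal D$, and suppose $U_i(q)$ and $L_i(q)$ meet $\Delta_X$ for $i=1,2$. Let $h_1,h_2$ be the upper forms of $q$. If $(h_1,h_2)$ takes all four strict sign patterns on $\Delta_X$, then $h_1$ represents $q$ on $X$ for $\succ_1$.*

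*Proof.* The image of $\Delta_X$ under $(h_1,h_2)$ is convex and meets all four open quadrants. So it contains the origin in its interior. Therefore $h_1,h_2$ are linearly independent and vanish at a common interior point $r$ of $\Delta_X$. Both parties are indifferent between $r$ and $q$, so $r\sim q$.

The point $r$ is in the closure of $U_1(q)\cap\Delta_X$. If the conclusion fails, Lemma 1(b) gives an open ball $B\subseteq\mathbb R^X_{>0}$ centered at $r$ such that $p\succsim_1q$ for all $p\in B$.

Choose $r+\delta\in B$ with $h_1(\delta)>0=h_2(\delta)$. Strong Pareto gives $r+\delta\succ q$. By continuity, $r+\delta'\succ q$ for some $r+\delta'\in B$ with $h_2(\delta')<0$. Now $r-\delta'\succ_2q$ and $r-\delta'\succsim_1q$, so also $r-\delta'\succ q$. Convexity gives $r\succ q$, a contradiction. ∎

**Lemma 6.** *Let ${\succ_2}\in\mathcal D$ have the ranking $\langle d,c,\{a,b\},e\rangle$, and let $q\in[a,b]$. Then $c,d\succ_2q\succ_2e$, and the upper form $h_2$ of $q$ on these five alternatives satisfies $h_2(a)=h_2(b)=0$.*

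*Proof.* Convexity gives $c,d\succ_2q\succ_2e$ and $a,b\in I_2(q)$. So $h_2(c),h_2(d)>0>h_2(e)$ and $h_2(a),h_2(b)\le0$.

Suppose $h_2(a)<0$. Pair $\succ_2$ with its image under the transposition $(de)$, which fixes $q$. The two upper forms take all four sign patterns, at $c,d,e,a$. Lemma 5 then gives $q\succ_2a$, which is false. The argument for $b$ is the same. ∎

If $a\succ_1b$, call the edge $[a,b]$ *regular* for $\succ_1$ when $a\succ_1q\succ_1b$ for every $q\in(a,b)$, and *irregular* otherwise. Regularity is preserved by relabeling and inversion.

**Lemma 7.** *Let ${\succ_1}\in\mathcal D$ and $a\succ_1b$.*

*(a) If $[a,b]$ is regular, then each $q\in(a,b)$ is represented by a linear form on every set of at most five alternatives containing $a,b$. In particular, $\succ_1$ orders $[a,b]$ by the probability of $a$.*

*(b) If $[a,b]$ is irregular, then $r\sim_1b$ for some $r\in(a,b)$, and $L_1(b)=U_1(a)=\emptyset$.*

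*Proof.* We start with an observation. Let $X=\{a,b,c,d,e\}$ and $q\in[a,b]$. Suppose that $a\succ_1q$, that $L_1(q)$ meets $\Delta_X$, and that the upper form $h_1$ of $q$ has $h_1(b)<0$. Then $h_1$ represents $q$ on $X$.

Indeed, take $h_2$ from Lemma 6. For small $\varepsilon>0$, the pair $(h_1,h_2)$ takes all four sign patterns at $a+\varepsilon c$, $a+\varepsilon e$, $b+\varepsilon c$ and $b+\varepsilon e$. So Lemma 5 applies.

(a) The observation applies because $b\in L_1(q)$.

(b) By convexity, $a\succsim_1r\succsim_1b$ for all $r\in(a,b)$. So some such $r$ is indifferent to an endpoint.

Suppose $r\sim_1a$, and let $\bar r$ be the image of $r$ under $(ab)$. We claim that $\bar r\sim_1b$. Otherwise $\bar r\succ_1b$. With ${\succ_2}={\succ_1^{(ab)}}$, we then have $\bar r\sim_2b$ and $r\succ_2a$. Strong Pareto gives $\bar r\succ b$ and $r\succ a$. By convexity these imply $a\succ b$ and $b\succ a$ respectively, a contradiction. So in every case some $r\in(a,b)$ satisfies $r\sim_1b$.

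If $L_1(b)\ne\emptyset$, it contains an alternative, since its complement is convex. Choose $X$ to contain that alternative, and let $h_1$ be the upper form of $b$. Since $b\sim_1b$, the observation excludes $h_1(b)<0$. But $h_1(a)>0$ then gives $r\succ_1b$, a contradiction. Thus $L_1(b)=\emptyset$. Applying this to $\succ_1^{-1}$ gives $U_1(a)=\emptyset$. ∎

A *regular conflict* occurs when $a\succ_1b$, $b\succ_2a$, and $[a,b]$ is regular for both parties. By Lemma 7(a) and IIA$_2$, its social outcome depends only on the ordered pair $(a,b)$. The next lemma is a version of the classical field expansion argument.

**Lemma 8.** *Either all regular conflicts are tied, or the same party wins all of them.*

*Proof.* Suppose that party 1, say, wins the conflict $(a,b)$. We show that it wins $(b,c)$ for each $c\notin\{a,b\}$.

Let $\succ_1$ have the ranking $\langle e,a,b,c,d\rangle$, and put ${\succ_2}={\succ_1^{(ac)}}$. The upper forms of $b$ take all four sign patterns, at $e,a,c,d$. By Lemma 5, the upper form $h_1$ represents $b$ for $\succ_1$ on these five alternatives.

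The inverse of $\succ_1^{(ac)(de)}$ has the same ranking, and its representing form has the opposite value at $a+c$. So we may choose $\succ_1$ with $h_1(a+c)\le0$. Then both parties prefer $b$ to $a+c+\varepsilon d$ for every $\varepsilon>0$, and so does society.

By Lemma 7(b), the edges $[a,b]$ and $[b,c]$ are regular for both parties. Thus $a\succ b$. The social lower form $k$ of $b$ now satisfies $k(a)>0$ and $k(a+c)\le0$. Hence $k(c)<0$, that is, $b\succ c$.

For an arbitrary ordered pair $(x,y)$ of distinct alternatives, choose $c\notin\{a,b,x\}$ and $d\notin\{b,c,x,y\}$. Then pass successively through $(a,b)$, $(b,c)$, $(c,d)$, $(d,x)$ and $(x,y)$. ∎

**Lemma 9.** *Suppose all regular conflicts are tied.*

*(a) If two relations in $\mathcal D$ agree on the alternatives in $X$, and neither has an irregular edge within $X$, then they agree on $\Delta_X$.*

*(b) Let ${\succ_1}\in\mathcal D$ tie $a$ with $b$ and put $e$ above both or below both. If $[a,e]$ and $[b,e]$ are regular, then $\phi_{\succ_1}$ represents $\succ_1$ on $\{a,b,e\}$. That is, lotteries there are ranked by the probability of $e$.*

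*Proof.* (a) Give one relation to party 1 and the inverse of the other to party 2. Each pair of alternatives in $X$ is either unanimously tied or in regular conflict. So society is indifferent between all alternatives in $X$, and hence on all of $\Delta_X$.

If the two original relations differed on a pair of lotteries in $\Delta_X$, one party would have a strict preference that the other does not oppose. This contradicts strong Pareto.

(b) By (a), the relation on the triangle is invariant under $(ab)$. Asymmetry gives $a+\lambda e\sim_1b+\lambda e$ for all $\lambda>0$.

By Lemma 7(a), each of these two points $q$ is represented on the triangle by a linear form. That form vanishes at both points and has the same sign at $e$ as $\phi_{\succ_1}(\cdot,q)$. So it is a positive multiple of $\phi_{\succ_1}(\cdot,q)$.

The remaining comparisons of edge points are within $[a,b]\cup\{e\}$. They agree with $\phi_{\succ_1}$ by convexity. Now apply Lemma 2(c). ∎

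**Lemma 10.** *No relation in $\mathcal D$ has an irregular edge.*

*Proof.* By Lemma 8, we can number the parties so that party 2 loses no regular conflict. Suppose $a\succ_1b$ and $[a,b]$ is irregular. By Lemma 7(b), $L_1(b)=\emptyset$ and $r\sim_1b$ for some $r\in(a,b)$. Let $\succ_2$ have the ranking $\langle d,c,\{a,b\},e\rangle$.

*First, $L(b)=\emptyset$.* Society agrees with party 1 on $[a,b]$, so $a\succ b$ and $r\sim b$. Lemma 6 and $L_1(b)=\emptyset$ give $b+\varepsilon c\succ b$ for all $\varepsilon>0$. If $L(b)$ were nonempty, the social upper form $h$ of $b$ on $A$ would satisfy $h(a)>0$ and $h(b)\ge0$. This would give $r\succ b$.

By strong Pareto, $L(b)=\emptyset$ yields the first of the implications
$$b\succ_2p\ \Longrightarrow\ p\succ_1b,\qquad\qquad a\succ_2p\ \Longrightarrow\ a\succ_1p. \tag{3}$$
The second follows from the same argument, applied to $\succ_1^{-1}$ with $a$ and $b$ interchanged.

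*Second, $e\sim b$.* By (3), $a\succ_1e\succ_1b$. So $[e,b]$ is regular for both parties, by Lemma 7(b). Party 2 does not lose this conflict. It does not win it either, because $L(b)=\emptyset$. Thus $e\sim b$, and by Lemma 8 all regular conflicts are tied.

Put $T=\Delta_{\{a,b,e\}}$. The set $I(b)$ contains $b$, $r$ and $e$, so it contains a neighborhood of $b$ in $T$.

*Third, every interior point $p$ of $T$ has a social upper form on $T$ that vanishes at $p$.* By Lemmas 7(b) and 9(b), party 2 ranks $T$ by the probability of $e$, preferring less. So (3) gives $a\succ_1p\succ_1b$. Since $[a,b]$ is connected, continuity gives $p\sim_1y$ for some $y\in[a,b]$.

Party 1 is indifferent along $[p,y]$, and party 2 prefers every point of $(p,y]$ to $p$. Hence $(p,y]\subseteq U(p)$. Lemma 1(a) gives the upper form, and it vanishes at $p$.

This has the following consequence.

**(†)** Let $J$ be a segment in $T$ through an interior point $p$ of $T$. If $p$ is socially indifferent to a point of $J$ on each side of it, then $J\subseteq I(p)$.

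Indeed, the upper form vanishes at $p$ and is nonpositive at a point on each side. So it vanishes on $J$, and its zeros lie in $I(p)$.

*Finally, we obtain a contradiction.* Let $j\in(a,e)$ and $J=[b,j]$. Choose $p_0\in(b,j)$ with $p_0\sim b$, and let $p\in(b,p_0)$. Then $p$ is indifferent to $b$ and $p_0$, so $p\sim j$ by (†).

Every $p'\in(p,j)$ is then indifferent to $p$ and $j$, so $p'\sim b$ by (†). Since $I(b)$ is closed, $j\sim b$. Letting $j\to a$ gives $a\sim b$, contradicting $a\succ b$. ∎

### Completion of the proof

By Lemma 10, all conflicts are regular. They are all tied, by Lemma 8 and the choice of parties. Under anonymity, neither party can win every conflict. In the other case, the given tie and IIA$_2$ show that one conflict is tied. So Lemma 9 applies without restriction.

We apply Proposition 4 to the pairs $(\succ_1,\phi_{\succ_1})$ with ${\succ_1}\in\mathcal D$. Condition (H1) follows from (E) and Lemma 9(a).

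By (R3), it suffices to check (H2) when $t$ is above $x$ and $z$. Lemma 9(b) covers the case $x\sim_1z$. In the other cases, Lemma 7(a) shows that $z+\lambda t$ is represented on $\{x,z,t\}$ by a form
$$h(t)=1,\qquad h(z)=-\lambda,\qquad h(x)=g_\pm(\lambda)-\lambda, \tag{4}$$
where the sign is that of $\phi_{\succ_1}(x,z)$. By (R1) and Lemma 9(a), the functions $g_+$ and $g_-$ depend on neither the relation nor the labels. We must show that $g_+\equiv1$ and $g_-\equiv-1$.

If $\succ_1$ has the ranking $\langle x,z,y\rangle$, so does the inverse of $\succ_1^{(xy)}$. These two relations therefore agree on the triangle. Since $(xy)$ fixes both $z$ and $x+y$, asymmetry gives
$$z\sim_1x+y. \tag{5}$$

Now let $\succ_1$ have the ranking $\langle t,x,z,y\rangle$, and let $\succ_2$ have the ranking $\langle\{x,y,z\},t\rangle$. Society ties $t$ with each of $x,y,z$. By (5) and strong Pareto, it also ties $z$ with $x+y$. Convexity gives
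$$z+\lambda t\sim x+y+2\lambda t .$$

Party 2 is indifferent between these two lotteries, by Lemma 9(b) and convexity. By strong Pareto, party 1 must be indifferent too. By Lemma 7(a), a single form represents $z+\lambda t$ for $\succ_1$ on all four alternatives. Evaluating it at $x+y+2\lambda t$ using (4) gives
$$g_+(\lambda)+g_-(\lambda)=0 .$$

Next compare $x+\mu t$ with $z+\lambda t$ under $\succ_1$, using (4) at each of the two points. Since $g_-=-g_+$, we obtain
$$\operatorname{sgn}\bigl(\lambda-\mu-g_+(\lambda)\bigr)=\operatorname{sgn}\bigl(\lambda-\mu-g_+(\mu)\bigr).$$
By Lemma 3(a), $g_+$ is constant. Applying (5) to $\langle t,x,z\rangle$ gives $x\sim_1z+t$, so $g_+(1)=1$.

This proves (H2), and Proposition 4 gives $\mathcal D\subseteq\mathcal P$. ∎

## 6. Sharpness

In this section all lotteries are normalized and $m=\sum_i\phi_i$. The first three rules are defined on $\mathcal P^N$. Each satisfies anonymity, strong Pareto and IIA, but is not always represented by $m$.

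**Continuity cannot be dropped.** Fix $a\ne b$. Follow $m$, but add the single comparison $a\succ b$ whenever $m(a,b)=0$ and not all agents are indifferent between $a$ and $b$.

Agents then disagree strictly on this pair, so strong Pareto is preserved. The change depends only on preferences between $a$ and $b$, so IIA is preserved. The contour sets remain convex. A strict contour set that changes gains one point of its bounding hyperplane, and a weak contour set that changes loses one extreme point.

**Convexity of the weak contour sets cannot be dropped.** Let $p\succ q$ if and only if $m(p,q)+\phi_i(p,q)>0$ for every $i$. The strict contour sets are open and convex.

Take two agents with rankings $\langle a,b,c\rangle$ and $\langle c,a,b\rangle$, and let the others be indifferent. For $q=\frac14b+\frac34c$, we have $m(a,q)=\frac12$ but $a\sim q$.

**Convexity of the strict contour sets cannot be dropped.** Let $n=|A|(|A|-1)+1$. Form a profile $R^*$ with one agent for each ordered pair $(x,y)$ of distinct alternatives, whose only strict preference between alternatives is for $x$ over $y$. Let the last agent have any relation in $\mathcal P$ other than complete indifference. Then $m\ne0$, and agents disagree strictly about every pair of distinct lotteries. So the Pareto axioms say nothing at $R^*$.

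At $R^*$ and its permutations, let
$$p\succ q\iff m(p,q)>\min_{x\in A}q_x .$$
Follow $m$ at all other profiles. This rule agrees with $m$ on every proper face, so it satisfies IIA. It differs from $m$ on some nearby pairs of interior lotteries. Its relations are continuous, and $U(q)$, $U(q)\cup I(q)$ and $L(q)\cup I(q)$ are convex. In particular, convexity of upper contour sets alone does not suffice.

**IIA$_4$ cannot be replaced by IIA$_3$ in Theorem A.** This example adapts [1, Remark 3], which also shows that five alternatives are needed. In $R^*$, let the last agent's only strict preferences between alternatives be $a$ over $b$ and $c$ over $d$, for distinct $a,b,c,d$. At this profile, double the entries $m(a,b)$ and $m(b,a)$. This changes the social relation, but not its restriction to any triangle.

**Strong Pareto cannot be replaced by weak Pareto in Theorem B.** Fix $0<\varepsilon<1$. The relations $p\succ q\iff\phi(p,q)>\varepsilon$, where $\phi$ is an SSB form with entries in $\{-1,0,1\}$, form a rich subdomain of $\mathcal C$ that is not contained in $\mathcal P$. On this domain, the rule
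$$p\succ q\iff m(p,q)>n\varepsilon$$
takes values in $\mathcal C$ and satisfies anonymity, IIA and weak Pareto. It also satisfies Pareto indifference: unanimous indifference implies social indifference.

On $\mathcal P^N$, the same formula satisfies IIA and Pareto indifference, but its values need not have an SSB representation. So the auxiliary result of [1] that these two axioms alone imply affine utilitarianism does require symmetry, although the two main theorems do not.

## References

Numbered statements of [1] refer to its arXiv version.

1. F. Brandl and F. Brandt, Arrovian aggregation of convex preferences, *Econometrica* 88 (2020), 799–844. arXiv:1703.05519.
2. P. C. Fishburn, Nontransitive measurable utility, *Journal of Mathematical Psychology* 26 (1982), 31–67.
3. F. Brandl, *Zero-Sum Games in Social Choice and Game Theory*, PhD thesis, Technische Universität München, 2018. Lemma 8.8 is cited as reported in [1].
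4. F. Brandl, F. Brandt and H. G. Seedig, Consistent probabilistic social choice, *Econometrica* 84 (2016), 1839–1880.
5. F. Brandl and F. Brandt, Consistent probabilistic social choice revisited, arXiv:2606.10998 (2026).
6. E. Dekel, An axiomatic characterization of preferences under uncertainty: weakening the independence axiom, *Journal of Economic Theory* 40 (1986), 304–318.
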